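# Sharp Limits for Two Higgs Doublet Models at the LHC and ILC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits to the couplings of the 125 GeV Higgs boson confine two Higgs doublet models to a band in the $(\cos(\beta-\alpha),\tan\beta)$ plane. We determine analytically, for every heavy Higgs mass, how much of this band is compatible with a stable and unitary tree-level potential. For any number of doublets, with or without CP violation, we prove that the neutral Higgs masses and gauge couplings obey $\sum_i g_i^2m_i^4\le M_0^2\sum_i g_i^2m_i^2$, where $M_0=712$ GeV. The resulting limit on $\cos(\beta-\alpha)$ is optimal, and above 1.25 TeV it is tighter than the range projected for the type-I model at a Higgs factory. For the four $Z_2$ models we also obtain the $\tan\beta$ dependence in closed form. Finally, coupling deviations at the LHC and ILC are converted into upper limits on the heavy Higgs mass.

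## I. Introduction

Measurements of the 125 GeV Higgs boson test whether one doublet accounts for all of electroweak symmetry breaking. A two Higgs doublet model (2HDM) contains two CP-even scalars $h^0$ and $H^0$, a pseudoscalar $A$ and a charged pair $H^\pm$. We identify the lighter scalar $h^0$ with the observed state. A softly broken $Z_2$ symmetry removes tree-level flavor changing neutral currents and leads to the type-I, type-II, lepton specific and flipped models [1].

We write $\tan\beta=v_2/v_1$, $c=\cos(\beta-\alpha)$ and $s=\sin(\beta-\alpha)\ge0$. Relative to the Standard Model (SM),

$$g_{hVV}=s,\qquad g_{HVV}=c,\qquad g_{hf\bar f}=\begin{cases}s-c\tan\beta & f\text{ coupled to }\Phi_1,\\ s+c\cot\beta & f\text{ coupled to }\Phi_2.\end{cases}\tag{1}$$

The doublet $\Phi_1$ couples to $b$ and $\tau$ in type II, to $\tau$ in the lepton specific model, to $b$ in the flipped model, and to no fermion in type I.

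Chen [2] projected the allowed $(c,\tan\beta)$ region for the LHC and ILC, including searches for a 200 GeV $H^0$. Later fits [3,4] use better inputs, but the type-I band still remains open at large $\tan\beta$. Unitarity and stability relate $c$ to the heavy masses, and this relation has been explored by numerical scans of two-doublet potentials [5–8]. The analytic results known to us are the Lee–Quigg–Thacker bound [9] and its extensions [10], which limit $\sum_i g_i^2m_i^2$, the decoupling estimate $c=O(v^2/m_H^2)$ [11], and conditions on the quartic couplings themselves [12].

In this paper we solve the underlying optimization problem. To our knowledge, the fourth-moment sum rule of Section II and the closed-form limits of Sections III–V are new.

We call a model *admissible* if the electroweak vacuum is a global minimum of the tree-level potential and the eigenvalues of the high-energy scalar scattering matrix obey $|a_0|\le1/2$. Equality and degenerate minima are allowed. With $v=246$ GeV and $m_h=125$ GeV, define

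$$L=\frac{8\pi}{3},\qquad M_0^2=Lv^2=(712\ \text{GeV})^2,\qquad \Delta=m_H^2-m_h^2,\qquad \bar m^2=m_h^2+\Delta c^2 .\tag{2}$$

A different unitarity criterion only changes $L$. All numbers below are evaluations of the displayed formulas or are quoted from the literature.

## II. Constraints on Heavy Higgs Bosons

We first consider any number $N$ of doublets with the most general renormalizable potential and a neutral vacuum. Let $m_i$ be the neutral Higgs masses and $g_i$ their couplings to $VV$ in SM units, so that $\sum_i g_i^2=1$.

**Theorem 1.** *If the potential is bounded from below and satisfies the unitarity condition, then*

$$\sum_i g_i^2m_i^4\le M_0^2\sum_i g_i^2m_i^2 .\tag{3}$$

*In particular, let $H^0$ be the lightest additional scalar that couples to $VV$. If $m_H>M_0$, then*

$$1-g_{hVV}^2\le\frac{m_h^2\,(M_0^2-m_h^2)}{(m_H^2-m_h^2)(m_H^2+m_h^2-M_0^2)} .\tag{4}$$

*For every $m_H>M_0$, equality holds in an admissible $Z_2$ model with two doublets.*

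*Proof.* Collect the canonically normalized real neutral fields in $\phi\in\mathbb R^{2N}$. Doublets have no cubic invariant, so

$$V=\tfrac12\phi^TY\phi+\tfrac18F(\phi),$$

with $F$ homogeneous of degree four.

Any unit vector $e$ can be rotated by $U(N)$ into the real neutral component of the first doublet. In that basis $F(e)$ is the coefficient $\lambda_1$ of $\frac12|\Phi_1|^4$. Boundedness gives $F(e)\ge0$. Since $3\lambda_1/16\pi$ is a diagonal element of the Hermitian isosinglet scattering matrix [9,13], unitarity gives $F(e)\le L$.

Let the vacuum be $\phi=vn$ with $|n|=1$. Then $g_i$ is the overlap of $n$ with the $i$th eigenvector of the mass matrix $\mathcal M^2=Y+v^2\nabla^2F(n)/8$. Stationarity gives $Yn=-v^2\nabla F(n)/8$, and Euler's identity gives $\nabla^2F(n)\,n=3\nabla F(n)$. Hence

$$\mathcal M^2n=\frac{v^2}{4}\nabla F(n)=v^2\left[F(n)\,n+\tfrac14\nabla_\perp F\right],$$

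where $\nabla_\perp F$ is the part orthogonal to $n$. It follows that

$$\sum_i g_i^2m_i^2=v^2F(n),\qquad \sum_i g_i^2m_i^4=v^4\left[F(n)^2+\tfrac1{16}|\nabla_\perp F|^2\right].\tag{5}$$

The Bernstein–Szegő inequality [14] states that a real trigonometric polynomial $T$ of degree at most $k$ obeys $T'^2+k^2T^2\le k^2\max T^2$. Apply it to

$$T(\theta)=F(n\cos\theta+e\sin\theta)-L/2,$$

where $e\perp n$ is a unit vector along $\nabla_\perp F$. Here $k=4$ and $|T|\le L/2$. At $\theta=0$ we obtain

$$|\nabla_\perp F|^2\le16F(n)\,[L-F(n)].$$

Inserting this in (5) proves (3).

The function $m^2(m^2-M_0^2)$ increases for $m>M_0$. Therefore (3) implies

$$(1-g_{hVV}^2)\,m_H^2(m_H^2-M_0^2)\le g_{hVV}^2\,m_h^2(M_0^2-m_h^2),\tag{6}$$

which rearranges to (4).

For equality, use the potential (7) below with

$$\lambda_1=\lambda_2=L,\quad \lambda_3=\tfrac13L,\quad \lambda_4=\lambda_5=-\tfrac23L,\quad M^2=m_H^2+m_h^2-M_0^2,\quad \cos^22\beta=\frac{m_h^2m_H^2}{M_0^2M^2}.$$

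The last ratio is below one because $m_h<M_0<m_H$. The CP-even mass matrix has trace $m_h^2+m_H^2$ and determinant $m_h^2m_H^2$. Moreover $T=\frac12L\cos4(\beta+\theta)$, which saturates the Bernstein–Szegő inequality. This is one of the admissible models constructed in the proof of Theorem 2. ∎

- The known bound $\sum_i g_i^2m_i^2\le M_0^2$ gives $c^2\le(M_0^2-m_h^2)/\Delta$. Equation (4) is stronger by a factor of 33 at $m_H=1$ TeV and 225 at 2 TeV.
- Equation (4) is the tree-level MSSM formula for $c^2$ [11] with $M_Z$ replaced by $M_0$. Extra doublets, hard $Z_2$ breaking and CP violation cannot increase the misalignment beyond this value.
- The vector boson fusion rate of $H^0$ is at most 1.6%, 0.20% and 0.055% of the SM rate at $m_H=1$, 1.5 and 2 TeV. A larger signal, with no lighter additional scalar coupled to $VV$, would be incompatible with every admissible pure-doublet model.

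## III. Constraints on the $(\cos(\beta-\alpha),\tan\beta)$ Plane

The four $Z_2$ models share the CP-conserving potential

$$\begin{aligned}V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-2m_{12}^2\,\mathrm{Re}\,\Phi_1^\dagger\Phi_2+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4\\&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\lambda_5\,\mathrm{Re}\,(\Phi_1^\dagger\Phi_2)^2 .\end{aligned}\tag{7}$$

Write $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, and define

$$\lambda=\lambda_3+\lambda_4+\lambda_5,\quad \mu=\frac{M^2}{v^2}=\frac{m_{12}^2}{v_1v_2},\quad \gamma=\sqrt{\lambda_1\lambda_2},\quad r=\sqrt{(L-\lambda_1)(L-\lambda_2)} .$$

Then $m_A^2=v^2(\mu-\lambda_5)$ and $m_{H^\pm}^2=v^2[\mu-(\lambda_4+\lambda_5)/2]$. The CP-even mass matrix is

$$v^2\begin{pmatrix}\lambda_1c_\beta^2+\mu s_\beta^2&(\lambda-\mu)s_\beta c_\beta\\(\lambda-\mu)s_\beta c_\beta&\lambda_2s_\beta^2+\mu c_\beta^2\end{pmatrix}=m_h^2\,\mathbb 1+\Delta\begin{pmatrix}\cos^2\alpha&\sin\alpha\cos\alpha\\ \sin\alpha\cos\alpha&\sin^2\alpha\end{pmatrix}.\tag{8}$$

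The quartic part of $V$ is nonnegative if and only if [15]

$$\lambda_{1,2}\ge0,\qquad \lambda_3\ge-\gamma,\qquad \lambda_3+\lambda_4-|\lambda_5|\ge-\gamma .$$

Unitarity [13] requires that $\lambda_3+2\lambda_4\pm3\lambda_5$, $\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$ and the eigenvalues of

$$\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix},\qquad\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},\qquad\begin{pmatrix}\lambda_1&\lambda_5\\\lambda_5&\lambda_2\end{pmatrix}\tag{9}$$

all have modulus at most $3L$. We first eliminate $m_A$ and $m_{H^\pm}$ exactly.

**Theorem 2.** *An admissible model with given $\beta,\lambda_1,\lambda_2,\lambda,\mu$ exists if and only if $0\le\lambda_{1,2}\le L$, $\mu\ge0$, and*

$$-\gamma\le\lambda\le\min\left\{L+r,\ \ 6r+3\gamma,\ \ \tfrac32(r+\mu),\ \ \gamma+2\mu\right\}.\tag{10}$$

*It can always be chosen with $m_A=m_{H^\pm}$.*

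*Proof of necessity.* Boundedness gives $\lambda_{1,2}\ge0$ and $\lambda\ge-\gamma$. The first matrix in (9) gives $\lambda_{1,2}\le L$ and $|2\lambda_3+\lambda_4|\le3r$. The first three upper limits follow from

$$\begin{aligned}3\lambda&=(2\lambda_3+\lambda_4)+(\lambda_3+2\lambda_4+3\lambda_5)\le3r+3L,\\ \lambda&=2(2\lambda_3+\lambda_4)-2\lambda_3-(\lambda_3+\lambda_4-\lambda_5)\le6r+3\gamma,\\ 2\lambda&=(2\lambda_3+\lambda_4)+(\lambda_4+\lambda_5)+\lambda_5\le3r+3\mu .\end{aligned}$$

The last line uses $m_A^2,m_{H^\pm}^2\ge0$.

Reversing the sign of $\langle\Phi_1\rangle$ changes the vacuum energy $V_0$ by $2\mu v_1^2v_2^2$, so $\mu\ge0$. Along $\Phi_1=\rho\langle\Phi_1\rangle$, $\Phi_2=\langle\Phi_2\rangle/\rho$,

$$V-V_0=\frac{(\rho-\rho^{-1})^2}{8}\left[\left(\sqrt{\lambda_1}\,v_1^2\rho-\sqrt{\lambda_2}\,v_2^2\rho^{-1}\right)^2+2v_1^2v_2^2(\gamma+2\mu-\lambda)\right].$$

The square inside the bracket has infimum zero over positive $\rho\ne1$. Hence $\lambda\le\gamma+2\mu$. These two vacuum conditions are a form of the criterion of Ref. [16].

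*Proof of sufficiency.* Take $\lambda_4=\lambda_5=\ell$ and $\lambda_3=\lambda-2\ell$, where

$$\ell=\tfrac23\lambda\ \ \text{if }\lambda\le0,\qquad \ell=\max\{0,\tfrac23\lambda-r\}\ \ \text{if }\lambda>0 .$$

In each case (10) gives

$$|2\lambda-3\ell|\le3r,\qquad|\lambda|+3|\ell|\le3L,\qquad\lambda_3\ge-\gamma,\qquad\ell\le\mu .\tag{11}$$

The first inequality bounds the first matrix in (9), whose trace is nonnegative. The second bounds the other two matrices and the remaining eigenvalues, which are $\lambda\pm3\ell$ and $\lambda-\ell$. Unitarity therefore holds.

For stability we use a multiplier, as in the bilinear formalism [17]. Define

$$X_{a}=|\Phi_a|^2-\tfrac12v_a^2\ \ (a=1,2),\qquad X_3=\mathrm{Re}\,\Phi_1^\dagger\Phi_2-\tfrac12v_1v_2,$$

$$D=\tfrac12|v_2\Phi_1-v_1\Phi_2|^2\ge0,\qquad E=|\Phi_1|^2|\Phi_2|^2-(\mathrm{Re}\,\Phi_1^\dagger\Phi_2)^2\ge0 .$$

These obey $E=X_1X_2-X_3^2+D$. Consequently, for any $\xi$,

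$$V-V_0=\tfrac12\lambda_1X_1^2+\tfrac12\lambda_2X_2^2+(\lambda_3-\xi)X_1X_2+(2\ell+\xi)X_3^2+\xi E+(2\mu-2\ell-\xi)D .$$

Choose $\xi=\max\{0,-2\ell,\lambda_3-\gamma\}$. By (10), (11) and $\mu\ge0$, each of the three entries is at most $\lambda_3+\gamma$ and at most $2\mu-2\ell$. Thus $|\lambda_3-\xi|\le\gamma$, so the first three terms have a nonnegative sum. The other terms are nonnegative separately. ∎

At fixed $(m_H,\alpha,\beta)$, Eq. (8) leaves one free parameter, which we now remove. Put $x=\cos^2\beta$ and

$$f(y)=\lambda_1y^2+2\lambda y(1-y)+\lambda_2(1-y)^2 .$$

The conditions $0\le\lambda_{1,2}\le L$ and $-\gamma\le\lambda\le L+r$ say exactly that $0\le f\le L$ on $[0,1]$. Equation (8) is equivalent to

$$\bar m^2=v^2f(x),\qquad \Delta sc=\tfrac14v^2\sin2\beta\,f'(x),\qquad \mu=\lambda-\frac{\Delta\sin\alpha\cos\alpha}{v^2s_\beta c_\beta},\tag{12}$$

and its determinant is

$$m_h^2m_H^2=M^2\bar m^2+v^4s_\beta^2c_\beta^2(\gamma^2-\lambda^2).\tag{13}$$

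We therefore need the largest slope of a bounded quadratic with a prescribed value. This is a Markov-type problem, which the classical alternation argument solves [14]. Let $z=\bar m/M_0$ and $\bar z=\sqrt{1-z^2}$, and define $\omega$ by Table I.

**Table I.** The function $\omega(z,\beta)$ and the extremal quadratics.

| Branch | Range of $x=\cos^2\beta$ | $\omega(z,\beta)$ | $f_*(y)/L$ |
|---|---|---|---|
| A | $x\ge\frac{1+z}2$ | $z(1+z)\tan\beta$ | $\left[1-\frac{(1+z)y}{x}\right]^2$ |
| B | $z\le x\le\frac{1+z}2$ | $z(1-z)\cot\beta$ | $\left[1-\frac{(1-z)(1-y)}{1-x}\right]^2$ |
| C | $1-\bar z\le x\le z$ | $\frac{\cos^4\beta-z^2\cos2\beta}{\sin2\beta}$ | $y+\frac{z^2-x}{x(1-x)}\,y(1-y)$ |
| D | $\frac{1-\bar z}2\le x\le1-\bar z$ | $\bar z(1-\bar z)\tan\beta$ | $1-\left[1-\frac{(1-\bar z)y}{x}\right]^2$ |
| E | $x\le\frac{1-\bar z}2$ | $\bar z(1+\bar z)\cot\beta$ | $1-\left[1-\frac{(1+\bar z)(1-y)}{1-x}\right]^2$ |

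We call a point *right-sign* if the two Yukawa factors in (1) do not have opposite signs, that is, if $\sin\alpha\cos\alpha\le0$.

**Theorem 3.** *(a) Every admissible $Z_2$ model has $z\le1$ and*

$$-\,\omega\!\left(z,\tfrac\pi2-\beta\right)\le\frac{(m_H^2-m_h^2)\,sc}{M_0^2}\le\omega(z,\beta).\tag{14}$$

*(b) Every right-sign point that satisfies (a) with $M_0^2$ replaced by $\frac{24}{25}M_0^2$ is realized by an admissible model.*

*(c) With $M_0$ unchanged, every boundary point on branch A or B is realized. So is every right-sign boundary point on branch E with $z^2\le24/25$.*

*Proof.* (a) Equation (12) and $f\le L$ give $z\le1$. If $z=1$, then $x$ is an interior maximum of $f$ and $sc=0$. Assume now that $z<1$.

In its stated range, each $f_*$ satisfies $0\le f_*\le L$ on $[0,1]$, together with $f_*(x)=Lz^2$ and $\frac14\sin2\beta\,f_*'(x)=L\omega$. For any other such quadratic with $f(x)=Lz^2$, write

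$$f(y)-f_*(y)=(y-x)\,q(y),$$

with $q$ linear. We must show that $q(x)=f'(x)-f_*'(x)\le0$.

On branches B and C, $f_*$ vanishes at a point $y_0\in[0,x)$ and $f_*(1)=L$. Thus $q(y_0)\le0$ and $q(1)\le0$, so $q(x)\le0$.

On branch A, $f_*(0)=L$ and $f_*$ vanishes at $y_0=x/(1+z)<x$. Thus $q(0)\ge0\ge q(y_0)$, and again $q(x)\le0$.

The map $f(y)\to L-f(1-y)$ preserves the slope and sends $(x,z)$ to $(1-x,\bar z)$. It turns B and A into D and E. The lower limit in (14) follows by exchanging the doublets.

(b) Interpolating between the quadratics of largest and smallest slope gives a quadratic $0\le f\le\frac{24}{25}L$ with the value and slope required by (12). Subtract a nonnegative multiple of $(y-x)^2$ until $f$ touches zero on $[0,1]$. This preserves the value, the slope and the upper bound.

If the zero is interior, then $\lambda=-\gamma$. Otherwise $\gamma=0$ and $\lambda\ge0$. In both cases (13) gives $\mu>0$.

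If $\lambda\le0$, condition (10) is immediate. If $\lambda>0$, one of $\lambda_{1,2}$ vanishes and the other is at most $\frac{24}{25}L$. Then $r\ge L/5$, so $\lambda\le L+r\le6r$. The right-sign condition and (12) give $\mu\ge\lambda$, which implies the last two limits in (10). Theorem 2 supplies the model.

(c) Apply the same checks to $f_*$. On A and B it has $\lambda=-\gamma\le0$. On E it has $\lambda_1=0$ and $\lambda_2\le Lz^2$. ∎

Our results are evaluated in Table II.

**Table II.** Extreme values of $\cos(\beta-\alpha)$ permitted by (14), for all four models. The last column follows from (4).

| $m_H$ | | $\tan\beta=1$ | 2 | 5 | 10 | 30 | any |
|---|---|---|---|---|---|---|---|
| 1 TeV | max | 0.0867 | 0.0386 | 0.0450 | 0.0996 | 0.0335 | 0.124 |
| | min | −0.0867 | −0.0599 | −0.0216 | −0.0107 | −0.0035 | −0.124 |
| 2 TeV | max | 0.0191 | 0.0093 | 0.0101 | 0.0218 | 0.0083 | 0.0234 |
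| | min | −0.0191 | −0.0135 | −0.0053 | −0.0026 | −0.0009 | −0.0234 |

- All negative entries, and the positive entries for $\tan\beta\le2$, are attained exactly. In the right-sign region generally, no bound based on admissibility can improve on (14) by more than a shift of about 2% in $M_0$.
- The region is strongly asymmetric. At large $\tan\beta$ the limit on negative $c$ is about nine times tighter than the limit on positive $c$.
- For $g_{hVV}=0.99$, Eq. (14) gives $m_H\le821$ GeV at $\tan\beta=1$ and $m_H\le563$ GeV at $\tan\beta=3$. This agrees well with the scan of Ref. [7], which finds about 800 and 550 GeV for the lightest of $H^0$, $A$ and $H^\pm$.

## IV. LHC Reach from $h^0$ Measurements

Coupling fits leave the type-I band open because all the factors in (1) approach $s$ at large $\tan\beta$. The following bound closes this direction, even for a light $H^0$.

**Theorem 4.** *Every admissible $Z_2$ model satisfies*

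$$-M_0\bar m\le\bar m^2+\Delta sc\tan\beta\le\min\left\{M_0^2(1+\bar z),\ \ 2m_H^2+M_0\bar m\right\}.\tag{15}$$

*Proof.* By (12), the middle expression equals $v^2P$, where $P=\lambda_1x+\lambda(1-x)$.

If $|\lambda|\le\gamma$, the matrix with diagonal entries $\lambda_{1,2}$ and off-diagonal entry $\lambda$ is positive semidefinite. The Cauchy–Schwarz inequality for the vectors $(1,0)$ and $(x,1-x)$ gives $P^2\le\lambda_1f(x)$. Hence $v^2|P|\le M_0\bar m$.

If $\lambda>\gamma$, then $P>0$ and $f(x)\ge[\sqrt{\lambda_1}\,x+\sqrt{\lambda_2}\,(1-x)]^2$. The condition $\lambda\le\gamma+2\mu$ then gives

$$P\le\sqrt{\lambda_1f(x)}+2\mu s_\beta^2 .$$

The first diagonal entry of (8) shows that $v^2\mu s_\beta^2\le m_H^2$. This proves the lower limit and the second upper limit.

The lower limit used only $f\ge0$ and $\lambda_1\le L$. Applied to $L-f$, it gives $L-P\ge-L\bar z$, which is the first upper limit. ∎

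In particular,

$$-B\le c^2+sc\tan\beta\le2+B,\qquad B=\frac{m_h^2+M_0\bar m}{m_H^2-m_h^2}.\tag{16}$$

The quantity $B$ decreases with $m_H$ and increases with $|c|$, so a single evaluation covers all larger masses.

We compare with the recent fit of Ref. [4], taken at zero singlet mixing. At 95% confidence level it allows $|c|$ in type I up to 0.32 today, 0.21 at the high-luminosity LHC and 0.069 at the CEPC.

- With $|c|\le0.32$, Eq. (16) gives $-5<c\tan\beta<7$ for **every** $m_H\ge200$ GeV. It gives $-0.9<c\tan\beta<2.9$ for every $m_H\ge500$ GeV. Unlike a search limit, these bounds do not depend on how $H^0$ decays.
- Equation (4) alone forces $|c|$ below 0.32, 0.21 and 0.069 once $m_H$ exceeds 0.79, 0.86 and 1.25 TeV, respectively.
- At $m_H=2$ TeV and $\tan\beta=30$, the interval in Table II is about fifteen times narrower than the projected CEPC interval.
- In the other three models the fits are much tighter than in type I, and at TeV masses they are generally stronger than (14). There the main use of our bounds is to limit $m_H$ once a deviation is seen.

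## V. Constraints from the ILC

The high-luminosity LHC should measure the main Higgs couplings to 1.6–3.6% [18], and the ILC can reach below one percent [19]. We now find how heavy $H^0$ can be if a deviation appears. For a fermion, let $\delta=|g_{hf\bar f}/g_{hVV}-1|$ and assume $0<\delta<1$.

For the gauge coupling, solving (6) gives

$$m_H^2\le\tfrac12M_0^2+\sqrt{\tfrac14M_0^4+m_h^2(M_0^2-m_h^2)\,s^2/c^2}\ .\tag{17}$$

A fermion coupled to $\Phi_2$ has $\delta=|c|\cot\beta/s$. For $\tan\beta\ge1$, Eq. (17) therefore holds with $s^2/c^2$ replaced by $1/\delta^2$.

A fermion coupled to $\Phi_1$ has $\delta=|c|\tan\beta/s$. If its coupling is suppressed relative to $g_{hVV}$, then $c>0$ and

$$\Delta sc\tan\beta=\delta\,(\Delta-\bar m^2+m_h^2).$$

The first upper limit in (15), together with $\bar m\ge m_h$ and $\delta<1$, gives

$$m_H^2\le m_h^2+\frac{M_0^2-m_h^2+M_0\sqrt{M_0^2-m_h^2}}{\delta}.\tag{18}$$

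By Theorem 3(c), this value is approached on branch E as $\tan\beta\to\infty$.

If the coupling is enhanced, the lower limit in (15) gives $\Delta s^2\delta\le\bar m(\bar m+M_0)$. For $\tan\beta\ge1$ we also have $\bar m^2-m_h^2\le\Delta s^2\delta^2$ and $1/s^2\le1+\delta^2$. The first two inequalities give $\bar m\le m_\delta$, and hence

$$m_H^2\le m_h^2+\frac{1+\delta^2}{\delta}\,m_\delta(m_\delta+M_0),\qquad m_\delta=\frac{\delta M_0+\sqrt{\delta^2M_0^2+4(1-\delta)m_h^2}}{2(1-\delta)} .\tag{19}$$

These limits are collected in Table III.

**Table III.** Upper limits on $m_H$ in TeV, rounded upward. The first and last rows are optimal. The middle rows assume $\tan\beta\ge1$.

| Deviation | 5% | 2% | 1% | 0.5% |
|---|---|---|---|---|
| $1-g_{hVV}$, any number of doublets | 0.79 | 0.87 | 0.96 | 1.08 |
| $\delta$, fermion coupled to $\Phi_2$ | 1.43 | 2.16 | 3.01 | 4.22 |
| $\delta$, coupled to $\Phi_1$ and enhanced | 1.61 | 2.39 | 3.31 | 4.63 |
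| $\delta$, coupled to $\Phi_1$ and suppressed | 4.46 | 7.04 | 9.96 | 14.1 |

- A 1% deficit in $g_{hVV}$ due to mixing requires a new scalar below 0.96 TeV in every admissible doublet model. The second-moment bound would allow 5 TeV, and a singlet extension reaches about 4 TeV [7].
- In type I all fermions belong to the second row, so a 1% effect places $H^0$ at or below about 3 TeV.
- In the other models the sign matters. An enhanced $b$ or $\tau$ coupling to $h^0$ gives a mass limit about three times lower than an equal suppression.

## VI. Conclusions

We have derived closed-form limits on the $(\cos(\beta-\alpha),\tan\beta)$ plane for every heavy Higgs mass. The sum rule (3) gives the optimal bound on misalignment for any number of doublets. In the $Z_2$ models, Theorem 2 is an exact existence criterion, and Eq. (14) gives the right-sign region to within about 2% in $M_0$. Equation (16) closes the large $\tan\beta$ direction that coupling fits leave open in type I.

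These results are theoretical constraints to be combined with the fits, and they do not change the experimental sensitivities. They concern tree-level mixing. Loop corrections to the Higgs couplings can be important when the quartic couplings are large, and we have not bounded them. The extremal models have also not been tested against direct searches or flavor data, which can only shrink the allowed region.
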